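\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Gs}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Js}{\mathcal J}
\newcommand{\Ns}{\mathcal N}
\newcommand{\Ps}{\mathcal P}
\newcommand{\Ts}{\mathcal T}
\newcommand{\Vs}{\mathcal V}
\newcommand{\Ys}{\mathcal Y}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
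\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Remote control of rigid bodies and of a perfect fluid]
{Remote control of rigid bodies and of the surrounding perfect fluid
in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many rigid bodies of arbitrary shape moving in a perfect
incompressible fluid, with vorticity, inside a bounded domain of $\R^3$ or
$\R^2$. The control acts on an arbitrarily small open part of the wall. We prove
that, from any smooth initial flow and over any time interval, the bodies can be
made to follow exactly any smooth contact-free motion allowed by their rotational
symmetries, and that the fluid stays regular while they do so. At the same time
the fluid velocity is driven to any target, exactly outside a thin layer around
the uncontrolled boundary components and approximately in $L^r$, $r<\infty$. The
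target is reached everywhere when the initial and final vorticities vanish near
these components and the circulations match. Newton's laws are written as a
finite-dimensional equation containing the time derivative of the control and
bilinear terms, to which Coron's return method is applied. Examples are given for
ellipsoids, solids of revolution and rings.
\end{abstract}

\maketitle

\section{Introduction}

A solid immersed in a perfect fluid can be steered in two ways. The actuators may
be carried by the solid, as for the boat of \cite{GR} and the underwater vehicle
of \cite{LR1,LR2}. They may also be placed on the wall of the container, and then
the solid is a passive object, moved by the pressure alone. For this second
problem, called \emph{remote control}, Glass, Kolumb\'an and Sueur proved in the
plane that the position and velocity of one body are exactly controllable
\cite{GKS1}, and later that several bodies can track any contact-free motion
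\cite{GKS2}. Their controls are built by complex analysis, and the
three-dimensional case is left open in \cite[Section 3]{GKS2}. Neither paper
controls the final state of the fluid.

Our purpose is to solve the tracking problem in dimension three, and to control
the fluid together with the bodies. The proof also covers dimension two.

The model is the following. Let $n\in\{2,3\}$, let $\Omega\subset\R^n$ be a
bounded connected open set of class $C^\infty$, and let $\Sigma$ be a nonempty
open subset of $\partial\Omega$. At time $0$ the bodies occupy disjoint sets
$\Ss_1,\dots,\Ss_N\subset\Omega$ ($N\ge0$), each of which is the closure of a
smooth connected open set. The fluid domain $F=\Omega\setminus\bigcup_j\Ss_j$ is
assumed to be connected. There is no other assumption on the topology. At time
$t$ we have
\[
\Ss_j(t)=h_j(t)+Q_j(t)\big(\Ss_j-h_j(0)\big),\qquad
F(t)=\Omega\setminus\textstyle\bigcup_j\Ss_j(t),
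\]
where $h_j$ is the center of mass, $Q_j\in SO(n)$ and $Q_j(0)=Id$. For
$t\in[0,T]$, the equations are
\begin{align}
\partial_tu+(u\cdot\nabla)u+\nabla p&=0&&\text{in }F(t),\label{e1}\\
\dv u&=0&&\text{in }F(t),\label{e2}\\
u\cdot\nu&=\big(h_j'+\omega_j\times(x-h_j)\big)\cdot\nu
   &&\text{on }\partial\Ss_j(t),\label{e3}\\
u\cdot\nu&=0&&\text{on }\partial\Omega\setminus\Sigma,\label{e4}\\
m_jh_j''&=\int_{\partial\Ss_j(t)}p\,\nu\,d\sigma,\label{e5}\\
(Q_jJ_jQ_j^*\omega_j)'&=\int_{\partial\Ss_j(t)}(x-h_j)\times p\,\nu\,d\sigma.
   \label{e6}
\end{align}
Here $u$ and $p$ are the velocity and the pressure, and $\nu$ is the unit normal
pointing out of the fluid. The $j$th body has mass $m_j$, inertia matrix $J_j$
and angular velocity $\omega_j$, defined by $Q_j'y=\omega_j\times Q_jy$. When
$n=2$, $\omega_j$ and $J_j$ are scalars and the cross products have their usual
planar meaning. As in \cite{Coron,Glass}, nothing is imposed on $\Sigma$. One
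looks for a solution of \eqref{e1}-\eqref{e6}, and the controls (the normal
velocity on $\Sigma$ and the data carried by the entering fluid) are its traces.

Some restrictions on the data can be read directly from the equations. A
$C^\infty$ motion $(h_j,Q_j)_{1\le j\le N}$ on $[0,T]$ is called
\emph{admissible} if the sets $\Ss_j(t)$ remain disjoint and contained in
$\Omega$, and if for all $j$ and $t$
\begin{equation}\label{adm}
\big(m_jh_j'',(Q_jJ_jQ_j^*\omega_j)'\big)\in
\operatorname{Span}\big\{\big(\nu(x),(x-h_j)\times\nu(x)\big);\
x\in\partial\Ss_j(t)\big\}.
\end{equation}
Condition \eqref{adm} is necessary, by \eqref{e5}-\eqref{e6}. It is void unless a
nonzero rigid velocity field is tangent to $\partial\Ss_j$, that is, unless
$\Ss_j$ is a solid of revolution (a disk if $n=2$). A field in
$C^\infty(\ov{F(t)};\R^n)$ is called \emph{compatible at time $t$} if it
satisfies \eqref{e2}-\eqref{e4} at that time. Finally, $\Gamma(t)$ denotes the
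union of the connected components of $\partial F(t)$ that do not meet $\Sigma$,
and $\Gamma=\Gamma(0)$. This set contains the boundaries of all the bodies. A
fluid particle lying on $\Gamma(t)$ never leaves it, so that Kelvin's theorem
provides invariants which no control can change.

Without control, classical solutions exist for a short time, see \cite{HST,GST}.
Without bodies, the exact controllability of the Euler equations was proved by
Coron \cite{Coron} for $n=2$ and by Glass \cite{Glass} for $n=3$, under the
necessary assumption $\Gamma=\emptyset$. For $\Gamma\neq\emptyset$ and $n=2$,
Coron \cite{Coron} obtained the approximate controllability in $L^r$, $r<\infty$,
a result refined in \cite{GlassAdd}. We are not aware of a three-dimensional
counterpart. Glass and Horsin \cite{GH} approximately prescribed the displacement
of a set of fluid particles in dimension three, on a time interval which is part
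of the construction. For a body in a three-dimensional perfect fluid, the results
of \cite{LR1,LR2} are local, use actuators on the body, and concern only its
final position and velocity.

Our main result is Theorem \ref{main}. For every $T>0$, every admissible motion
and all compatible fields $u_0$ and $u_T$, it gives a solution of
\eqref{e1}-\eqref{e6} starting from $u_0$, with any prescribed finite number of
continuous derivatives, such that:
\begin{itemize}
\item the bodies perform exactly the given motion on $[0,T]$;
\item $u(T)=u_T$ outside an arbitrarily thin neighborhood of $\Gamma(T)$, and
$u(T)-u_T$ is arbitrarily small in $L^r$;
\item $u(T)=u_T$ everywhere, if the vorticities of $u_0$ and $u_T$ vanish near
$\Gamma$ and $\Gamma(T)$ and their circulations there agree.
\end{itemize}
There is no smallness assumption. Besides the loss of complex analysis, dimension
three brings the difficulty that smooth Euler flows can blow up \cite{CH,ABC}.
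The usual remedy is to rescale time, but this is impossible when the motion is
prescribed on a given interval. Nor can the vorticity be flushed out, since part
of it is attached to $\Gamma(t)$. The control must therefore also prevent
blow-up.

The method comes from the paper of Lecaros and Rosier \cite{LR1}, which builds on
\cite{GR}. There, a boundary flux $w$ enters Newton's laws through a linear term
$Cw'$ and through bilinear terms. One finds a line of controls along which the
dynamics is trivial, runs a loop on it, and uses the bilinear terms to make the
linearization along the loop controllable. This is an instance of Coron's return
method \cite{CoronBook}. We use the same structure with the roles exchanged: the
motion of the bodies is given, and Newton's laws become a differential equation
for the flux. The term with the time derivative yields tracking for a short time.
The bilinear terms, linearized along a fast loop, bring the flux back to zero, so
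that the process can be repeated.

Two other ideas are borrowed. The use of potential flows to carry fluid particles
out of the domain, where their vorticity can be modified, is due to Coron
\cite{Coron} and was developed in \cite{Glass}. The use of a regular zero of the
quadratic part of the pressure force is taken from \cite{GKS2}. What we add is a
loop that flushes the fluid while exerting no force on the bodies, and a way to
prevent blow-up, which consists in making the velocity on $\Gamma$ follow a
solution of a two-dimensional Euler equation on that surface.

From now on the admissible motion and the fields $u_0,u_T$ are fixed, and we work
in the fixed domain $F$. Let $\Psi_t$ be the flow of a smooth time-dependent
vector field which is compactly supported in $\Omega$ and equal to the rigid
velocity of $\Ss_j(t)$ near $\Ss_j(t)$. Then $\Psi_t(F)=F(t)$, $\Psi_t$ is a
rigid displacement near each $\Ss_j$, and $\Psi_t=Id$ near $\partial\Omega$ and
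outside $\Omega$. We set
\begin{equation}\label{V}
b=(D\Psi_t)^{-1}\partial_t\Psi_t,\qquad V=\Psi_t^*u-b,
\end{equation}
where $\Psi_t^*u=(D\Psi_t)^{-1}u\circ\Psi_t$. We write $u^\flat=\sum u_idx_i$,
and we denote by $i_V$ the interior product and by $L_V=i_Vd+d\,i_V$ the Lie
derivative. For any $C^1$ field $u$,
\begin{equation}\label{lie}
(\partial_t+L_V)\Psi_t^*(u^\flat)
=\Psi_t^*\Big(\big(\partial_tu+(u\cdot\nabla)u\big)^\flat+\tfrac12d|u|^2\Big).
\end{equation}
Near $\Gamma$ we have $\Psi_t^*(u^\flat)=(V+b)^\flat$ and
\begin{equation}\label{frame}
\Psi_t^*\big(\partial_tu+(u\cdot\nabla)u\big)
=\partial_tV+(V\cdot\nabla)V+2AV+a,
\end{equation}
where $A=Q_j^*Q_j'$ and $a=Q_j^*\partial_t^2\Psi_t$ near $\partial\Ss_j$, while
$A=0$ and $a=0$ near $\partial\Omega$.

In Section 2 we turn \eqref{e1}-\eqref{e6} into a transport equation coupled with
a finite-dimensional equation. Section 3 is devoted to the control of this
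system. We first track the motion for a short time, next apply the return method
(Proposition \ref{reset}), and then prove Theorem \ref{main} and two corollaries.
Section 4 contains examples and discusses the sharpness of the theorem. Three
technical proofs are postponed to the Appendix.

\section{Equations of the fluid along a prescribed motion of the bodies}

In this section we write the system in a form where the unknowns are the velocity
modulo gradients and the flux through $\Sigma$.

\subsection{Transport of the vorticity}
Let $D$ be the union of $F$ and of a thin tubular neighborhood of
$\partial F\setminus\Gamma$. It is a smooth domain, and
$\partial D=\Gamma\cup\Gamma'$ with $\Gamma'\cap\ov F=\emptyset$. We fix
$r\in(3,\infty)$ and an integer $k\ge5$, and we denote by $\|\cdot\|_j$ the norm
of $W^{j,r}=W^{j,r}(D)$. Let $E$ be a linear extension operator from $F$ to $D$,
bounded in $W^{j,r}$ for every $j$, whose values vanish near $\Gamma'$.

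Let $\rho=\dist(\cdot,\Gamma)$ and $\Gamma_\delta=\{x\in F;\ \rho(x)<\delta\}$.
We only consider values of $\delta$ so small that $\Gamma_{2\delta}$ is a smooth
collar of $\Gamma$, at positive distance from $\partial F\setminus\Gamma$, on
each component of which every $\Psi_t$ is rigid. If $\Gamma=\emptyset$, all the
statements about $\Gamma$ and $\Gamma_\delta$ are void.

For $j\ge1$, let $X_j$ be the space of $1$-forms $\alpha\in L^2(D)$ with
$d\alpha\in W^{j-1,r}$, taken modulo exact forms, with the norm
\[
|\alpha|_j=\|d\alpha\|_{j-1}+\inf_{\varphi\in H^1(D)}\|\alpha-d\varphi\|_{L^2(D)}.
\]
An element of $X_j$ records the vorticity and all the circulations. When no
confusion is possible, we identify vector fields and $1$-forms on $D$ by means of
$\flat$. Each class has a unique representative $P\alpha$ which is divergence
free and tangent to $\partial D$, and the classical div-curl estimate (see
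\cite{Schwarz}) reads $\|P\alpha\|_j\le C|\alpha|_j$. The forms $L_V\alpha$ and
$i_Vd\alpha$ define the same class. Since $W^{j,r}$ is an algebra,
\begin{equation}\label{prod}
|L_V\alpha|_j\le C\|V\|_j|\alpha|_{j+1},\qquad j\ge1.
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{transport}
Let $V\in C([t_0,t_1];W^{2,r})\cap L^\infty(t_0,t_1;W^{k,r})$ be tangent to
$\partial D$, let $2\le j\le k$, $\alpha(t_0)\in X_j$ and
$f\in L^1(t_0,t_1;X_j)$. The solution of $\partial_t\alpha+L_V\alpha=f$, given by
the push-forward along the flow of $V$ and Duhamel's formula, is bounded in $X_j$
and satisfies
\begin{equation}\label{tame}
|\alpha(t)|_j\le|\alpha(t_0)|_j+\int_{t_0}^t
\Big(C\|V\|_2|\alpha|_j+C\|V\|_j|\alpha|_2+|f|_j\Big)dt'.
\end{equation}
The same holds backward in time.
\end{lemma}

\begin{lemma}\label{split}
For each $\delta$ there are linear operators $R_\delta$ and $S_\delta$, bounded
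from $X_j$ to $W^{j,r}$ for all $j\ge1$, such that
$\beta=R_\delta\beta+S_\delta\beta$ in $X_j$ and:
\begin{enumerate}
\item[(i)] $R_\delta\beta$ is divergence free, is tangent to $\Gamma$, and
vanishes in $D\setminus\Gamma_\delta$;
\item[(ii)] $\|R_\delta\beta\|_{L^r}\le C_\delta\|\beta\|_{L^r(\Gamma_\delta)}$
for any representative of $\beta$, and $R_\delta\beta=0$ if $\beta$ is exact in
$\Gamma_\delta$;
\item[(iii)] $S_\delta\beta=0$ in $\Gamma_{\delta/3}$.
\end{enumerate}
\end{lemma}

\subsection{Splitting of the fluid velocity}
Let $\Gs=\{g\in C_c^\infty(\Sigma);\ \int_\Sigma g\,d\sigma=0\}$. For
$t\in[0,T]$, $\alpha\in X_j$ and $g\in\Gs$ we set
\[
\Ps_t\alpha=E\Psi_t^*u_\alpha,\qquad \Ns_tg=E\Psi_t^*\nabla\theta_g,\qquad
W_t=E(\Psi_t^*\nabla\theta^t-b).
\]
Here $u_\alpha$ is the Leray projection in $F(t)$ of the vector field associated
with the form $(\Psi_t)_*\alpha$, and $\theta_g,\theta^t$ are harmonic in $F(t)$.
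The normal derivative of $\theta_g$ is $g$ on $\Sigma$ and $0$ elsewhere. That of
$\theta^t$ is the right-hand side of \eqref{e3} on $\partial\Ss_j(t)$, and
$(1-t/T)\,u_0\cdot\nu+(t/T)\,u_T\cdot\nu$ on $\partial\Omega$.

The three fields are tangent to $\partial D$. They are obtained by solving
Neumann problems in $F$ for a smooth family of metrics. Hence $\Ns_tg$ and $W_t$
are smooth in $(t,x)$, and $t\mapsto\Ps_t$ is smooth with values in the bounded
operators from $X_j$ to $W^{j,r}$, for each $j\ge1$. If
\begin{equation}\label{dec}
V=\Ps_t\alpha+W_t+\Ns_tg\quad\text{in }F,\qquad\text{with }g=g(t)\in\Gs,
\end{equation}
then the field $u$ defined by \eqref{V} satisfies \eqref{e2}-\eqref{e4}, and
$\Psi_t^*(u^\flat)-\alpha$ is exact in $F$.

Let $\alpha_0$ and $\alpha_T$ be smooth extensions to $\ov D$ of $u_0^\flat$ and
$\Psi_T^*(u_T^\flat)$. With $g=0$, formula \eqref{dec} gives $u=u_0$ for
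$(t,\alpha)=(0,\alpha_0)$ and $u=u_T$ for $(t,\alpha)=(T,\alpha_T)$. Since
$\Psi_t$ is rigid on $\Gamma_\delta$, we also have
\begin{equation}\label{Pz}
\Ps_tz=z\ \text{ in }F\quad\text{for any field $z$ with the properties listed in
Lemma \ref{split} (i).}
\end{equation}

\subsection{Equation for the forces and torques}
Consider the functions on $\Gamma$ which are equal to $\xi\cdot\nu$ on one of the
$\partial\Ss_j$, for some rigid velocity field $\xi$, and to $0$ elsewhere. Among
them we pick a basis $K_1,\dots,K_\kappa$ of the space that they span, and we set
$K=(K_1,\dots,K_\kappa)$. By the divergence theorem, $K$ has zero mean on each
component of $\Gamma$. Thus there are $\phi_i\in C^\infty(\Gamma)$ with
$-\Delta_\Gamma\phi_i=K_i$. For fields $V,\hat V$ tangent to $\Gamma$, with
traces $v,\hat v$, we define vectors of $\R^\kappa$ by
\begin{gather*}
(\Cs V)_i=\int_\Gamma v\cdot\nabla_\Gamma\phi_i\,d\sigma,\qquad
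(\As(t)V)_i=2\int_\Gamma Av\cdot\nabla_\Gamma\phi_i\,d\sigma,\\
\Bs(V,\hat V)_i=\frac12\int_\Gamma
(\nabla_v\hat v+\nabla_{\hat v}v)\cdot\nabla_\Gamma\phi_i\,d\sigma,
\end{gather*}
where $\nabla_v$ is the covariant derivative on $\Gamma$. The maps $\Cs$ and
$\As(t)$ are bounded on $W^{1,r}$, and $\Bs$ is symmetric and bounded on
$W^{2,r}\times W^{2,r}$. Neither $\Cs$ nor $\Bs$ depends on $t$. If
$v=\nabla_\Gamma\psi$ and $\hat v=\nabla_\Gamma\hat\psi$, then
$\nabla_v\hat v+\nabla_{\hat v}v=\nabla_\Gamma(v\cdot\hat v)$, so that
\begin{equation}\label{grad}
\Cs V=\int_\Gamma\psi K\,d\sigma,\qquad
\Bs(V,\hat V)=\frac12\int_\Gamma(v\cdot\hat v)K\,d\sigma .
\end{equation}

\begin{proposition}\label{newton}
There is $\ff\in C^\infty([0,T];\R^\kappa)$, determined by the bodies and their
motion, such that a $C^1$ solution of \eqref{e1}-\eqref{e4} satisfies
\eqref{e5}-\eqref{e6} if and only if
\begin{equation}\label{kirch}
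(\Cs V)'+\Bs(V,V)+\As(t)V=\ff(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $q=p\circ\Psi_t$. Equations \eqref{e5}-\eqref{e6} mean that, for every rigid
field $\xi(y)=\xi_0+\xi_1\times(y-h_j(0))$,
\[
\int_{\partial\Ss_j}q\,\xi\cdot\nu\,d\sigma
=Q_j\xi_0\cdot m_jh_j''+Q_j\xi_1\cdot(Q_jJ_jQ_j^*\omega_j)'
\]
(with $Q_j\xi_1=\xi_1$ if $n=2$). By \eqref{adm}, the right-hand side vanishes
when $\xi\cdot\nu\equiv0$ on $\partial\Ss_j$. These equations are therefore
equivalent to $\int_\Gamma qK\,d\sigma=\lambda(t)$ for a given smooth function
$\lambda$. Now $\int_\Gamma qK_i=\int_\Gamma\nabla_\Gamma q\cdot\nabla_\Gamma\phi_i$,
and the tangential part of \eqref{frame} gives
\[
-\nabla_\Gamma q=\partial_tv+\nabla_vv+\Pi(2Av+a),
\]
where $\Pi$ is the orthogonal projection on the tangent space of $\Gamma$. This
yields \eqref{kirch} with
$\ff_i=-\lambda_i-\int_\Gamma a\cdot\nabla_\Gamma\phi_i\,d\sigma$.
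\end{proof}

Once \eqref{dec} is inserted in \eqref{kirch}, the flux $g$ appears through its
time derivative and through bilinear terms, as in the Kirchhoff system of
\cite{LR1}.

\subsection{Control system for the fluid}

\begin{definition}
A \emph{trajectory} on an interval $[t_0,t_1]\subset[0,T]$ is a pair
$(\alpha,V)$, with $V$ tangent to $\partial D$ and
\begin{equation}\label{reg}
\partial_t^j\alpha\in L^\infty(t_0,t_1;X_{k-j}),\quad
\partial_t^jV\in L^\infty(t_0,t_1;W^{k-j,r}),\qquad 0\le j\le k-2,
\end{equation}
such that \eqref{dec} and \eqref{kirch} hold and $\partial_t\alpha+L_V\alpha$ is
exact in $F$ at each time.
\end{definition}

For a trajectory, $u$ is of class $C^{k-3}$ in $(t,x)$. By \eqref{lie},
$\partial_tu+(u\cdot\nabla)u=-\nabla p$ for some $p$ of class $C^{k-4}$. By
Proposition \ref{newton}, $(u,p)$ solves \eqref{e1}-\eqref{e6} with the
prescribed motion of the bodies. It is thus enough to construct trajectories.

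\section{Control properties of the fluid and of the bodies}

\subsection{Tracking for a short time}
We first describe the potential flows that can be produced from $\Sigma$. We
enlarge $F$ to a smooth domain $\hat F\subset D$, at positive distance from
$\Gamma'$, by moving $\partial\Omega$ along $\nu$ by a small nonnegative function
in $C_c^\infty(\Sigma)$. This function is chosen nonzero somewhere on each
component of $\partial\Omega$ which meets $\Sigma$. Let $O$ be an open ball with
$\ov O\subset\hat F\setminus\ov F$, and let $\hat F(t)=\Psi_t(\hat F)$. We set
\[
\Hs_t=\big\{\Psi_t^*\nabla\theta;\ \theta\in C^\infty(\ov{\hat F(t)}),\
\Delta\theta\in C_c^\infty(O),\ \partial_\nu\theta=0\text{ on }
\partial\hat F(t)\big\}.
\]
A field in $\Hs_t$ is tangent to $\partial\hat F$, its trace on $\Gamma$ is a
surface gradient, and it coincides in $F$ with $\Ns_tg$ for some $g\in\Gs$. We
put $T_x=\R^n$ if $x\in\hat F$, and $T_x=T_x\partial\hat F$ if
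$x\in\partial\hat F$. The following lemma is of Runge type, and its proof is the
classical duality argument.

\begin{lemma}\label{runge}
Let $t\in[0,T]$, $\psi\in C^\infty(\Gamma)$, $x\in\ov{\hat F}\setminus\Gamma$ and
$\xi\in T_x$. Then there are $H\in\Hs_t$ for which
$\sup_\Gamma|H-\nabla_\Gamma\psi|+|H(x)-\xi|$ is arbitrarily small.
\end{lemma}

\begin{proof}
Let $x'=\Psi_t(x)$. There is a smooth $\theta_0$ with $\partial_\nu\theta_0=0$ on
$\partial\hat F(t)$ such that $\Psi_t^*\nabla\theta_0$ equals $\nabla_\Gamma\psi$
on $\Gamma$ and $\xi$ at $x$. Let $\mu$ be an $\R^n$-valued measure on
$\Gamma(t)\cup\{x'\}$ such that $\int\nabla\theta\cdot d\mu=0$ for all $\theta$
as in the definition of $\Hs_t$. By the Hahn--Banach theorem, it suffices to show
that $\int\nabla\theta_0\cdot d\mu=0$.

For $\varphi\in L^r(\hat F(t))$, let $\theta[\varphi]\in W^{2,r}\subset C^1$
solve the homogeneous Neumann problem whose right-hand side is $\varphi$ minus
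its mean. There is $\zeta\in L^{r/(r-1)}(\hat F(t))$ with
$\int\nabla\theta[\varphi]\cdot d\mu=\int\zeta\varphi$ for all $\varphi$. Taking
for $\varphi$ the Laplacian of a function in
$C_c^\infty(\hat F(t)\setminus\{x'\})$, we see that $\zeta$ is harmonic in the
connected open set $\hat F(t)\setminus\{x'\}$. Taking $\varphi\in C_c^\infty(O)$
with zero mean, we see that $\zeta$ is constant in $O$. By analyticity $\zeta$ is
constant, and $\int\nabla\theta_0\cdot d\mu=\zeta\int\Delta\theta_0=0$.
\end{proof}

The $K_i$ are linearly independent. Hence \eqref{grad} and Lemma \ref{runge} show
that $\Cs(\Hs_t)$ is dense in $\R^\kappa$, and so equal to $\R^\kappa$. In other
words, the coefficient $\Cs\Ns_t:\Gs\to\R^\kappa$ of $g'$ in \eqref{kirch} has
full rank. Using a partition of unity in $t$, we fix a smooth family of linear
maps $e(t)$, from $\R^\kappa$ to a finite-dimensional subspace of $\Gs$, with
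$\Cs\Ns_te(t)=Id$. For a field $Z$ tangent to $\partial D$ and $I\in\R^\kappa$,
let
\[
\Vs_t(Z,I)=Z+\Ns_te(t)(I-\Cs Z),\qquad\text{so that}\quad\Cs\Vs_t(Z,I)=I.
\]
A trajectory is called \emph{slow} if, with $I=\Cs V$, it solves in the whole of
$D$ the system
\begin{equation}\label{slow}
\partial_t\alpha+L_V\alpha=0,\qquad I'=\ff-\As V-\Bs(V,V),\qquad
V=\Vs_t(\Ps_t\alpha+W_t,I).
\end{equation}
Its flux is then $g=e(t)w$, where
\begin{equation}\label{w}
w=I-\Cs(\Ps_t\alpha+W_t).
\end{equation}

\begin{remark}\label{glue}
If $(\alpha,I)$ solves \eqref{slow} and is bounded in $X_k\times\R^\kappa$, then
\eqref{reg} follows by induction on $j$, upon differentiating \eqref{slow} in
time and using \eqref{prod}. Consequently, two trajectories on adjacent
intervals, which are slow near the common endpoint and have the same $(\alpha,I)$
there, form a single trajectory.
\end{remark}

\begin{proposition}\label{local}
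For $t_0<T$ and any $(\alpha(t_0),I(t_0))\in X_k\times\R^\kappa$, there is a slow
trajectory with these initial values on some interval $[t_0,t_0+\tau]$. It can be
continued in $[t_0,T]$ as long as $|\alpha|_2+|w|$ remains bounded.
\end{proposition}

\begin{proof}
Consider the closed convex set of the fields $V\in C([t_0,t_0+\tau];W^{k-1,r})$
which are tangent to $\partial D$ and satisfy $\sup_t\|V\|_k\le M$, where
$M\ge1$. Given such a $V$, we solve the first two equations in \eqref{slow} and
we set $V^\sharp=\Vs_t(\Ps_t\alpha+W_t,I)$. If $\tau M^2$ is small, then
$|\alpha|_k\le2|\alpha(t_0)|_k$ and $|I|\le|I(t_0)|+1$. Hence
$\|V^\sharp\|_k\le M$ for $M=C(1+|\alpha(t_0)|_k+|I(t_0)|)$.

By \eqref{prod}, the fields $V^\sharp$ are uniformly Lipschitz in time with
values in $W^{k-1,r}$, so they form a relatively compact set. The difference of
the solutions associated with $V_1$ and $V_2$ satisfies
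$(\partial_t+L_{V_1})(\alpha_1-\alpha_2)=L_{V_2-V_1}\alpha_2$. Therefore
\eqref{prod} and \eqref{tame} with $j=k-1$ show that $V\mapsto V^\sharp$ is
continuous. Schauder's theorem gives a fixed point, with $\tau$ depending only on
a bound for $|\alpha(t_0)|_k+|I(t_0)|$ (and subject to $t_0+\tau\le T$).

If $|\alpha|_2+|w|$ is bounded, then so are $|I|$ and $\|V\|_2$, and
$\|V\|_k\le C(1+|\alpha|_k)$. Thus \eqref{tame} and Gronwall's lemma bound
$|\alpha|_k$, which proves the last assertion.
\end{proof}

Both $w$ and $\alpha$ obey quadratic equations, so a slow trajectory need not
exist up to time $T$. The return method will be used to reset them.

\subsection{Toy problem: flows that exert no force}
In this subsection and the next one, a time $t_1\in(0,T]$ is fixed. Imagine that
the bodies are at rest in their positions at time $t_1$. Then $\As=0$ and
$\ff=0$, and \eqref{kirch} is satisfied by $V=\lambda(t)H$, for an arbitrary
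scalar function $\lambda$, whenever $H$ belongs to the cone
\[
\Zs=\{H\in\Hs_{t_1};\ \Cs H=0,\ \Bs(H,H)=0\}.
\]
We show that this cone is large.

\begin{lemma}\label{cone}
\begin{enumerate}
\item[(i)] There is $H_*\in\Zs$ such that $\Bs(H_*,\cdot)$ maps
$\Hs_{t_1}\cap\ker\Cs$ onto $\R^\kappa$.
\item[(ii)] For each $x\in\ov{\hat F}\setminus\Gamma$, the vectors $H(x)$,
$H\in\Zs$, span $T_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa=0$, we take $H_*=0$, and (ii) follows from Lemma \ref{runge}. Assume
that $\kappa\ge1$.

(i) For $\lambda\in\R^\kappa\setminus\{0\}$, the function $\lambda\cdot K$ is not
identically zero and has zero mean, so it is negative somewhere. By compactness
of the unit sphere, there are distinct points $x_1,\dots,x_m\in\Gamma$ such that
the vectors $q_i=K(x_i)$ satisfy
\begin{equation}\label{pos}
\min_i\lambda\cdot q_i<0\qquad\text{for all }\lambda\ne0.
\end{equation}
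This property is stable under small perturbations of the $q_i$. Choose
$\psi_i\in C^\infty(\Gamma)$, supported in small disjoint neighborhoods of the
$x_i$, with
\[
\int_\Gamma\psi_iK\,d\sigma=0,\qquad
\frac12\int_\Gamma|\nabla_\Gamma\psi_i|^2d\sigma=1 .
\]
This is possible because the first condition consists of finitely many linear
constraints. If the neighborhoods are small enough, \eqref{pos} also holds for
$q_i=\frac12\int_\Gamma|\nabla_\Gamma\psi_i|^2K\,d\sigma$, and we use these
vectors from now on. By \eqref{pos}, the convex cone that they generate is
$\R^\kappa$. Writing $-\sum q_i$ as a combination of the $q_i$ with nonnegative
coefficients, we obtain $c_i^*>0$ with $\sum(c_i^*)^2q_i=0$. Since the $q_i$ span
$\R^\kappa$, the map $c\mapsto\sum c_i^2q_i$ has a surjective differential at its
zero $c^*$.

By Lemma \ref{runge}, there are $H_i\in\Hs_{t_1}$ arbitrarily close to
$\nabla_\Gamma\psi_i$, uniformly on $\Gamma$. Then $\Cs H_i$ is small. After a
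small correction by a fixed right inverse of $\Cs|_{\Hs_{t_1}}$, we may assume
that $\Cs H_i=0$. By \eqref{grad}, the coefficients of the quadratic map
$c\mapsto\Bs(\sum c_iH_i,\sum c_iH_i)$ are arbitrarily close to those of
$\sum c_i^2q_i$. By the implicit function theorem, this map has a zero $c$ near
$c^*$ at which its differential is onto. We take $H_*=\sum c_iH_i$.

(ii) By (i), the linear map $\Lambda H=(\Cs H,\Bs(H_*,H))$ sends $\Hs_{t_1}$ onto
$\R^{2\kappa}$. By \eqref{grad} and the definition of $\Cs$,
$|\Lambda H|\le C\sup_\Gamma|H|$. Let $\xi\in T_x$. We apply Lemma \ref{runge}
with $\psi=0$ and we correct the result by a fixed right inverse of $\Lambda$.
This gives $H\in\ker\Lambda$ with $H(x)$ arbitrarily close to $\xi$.

Choose a finite-dimensional subspace of $\Hs_{t_1}\cap\ker\Cs$ which contains
$H_*$ and $H$, and on which $\Bs(H_*,\cdot)$ is onto. Near $H_*$, its
intersection with $\Zs$ is a submanifold, and $H$ is tangent to it at $H_*$. Thus
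$H$ is the derivative of a curve in $\Zs$, and $H(x)$ belongs to the span of the
values at $x$ of the elements of $\Zs$. This span is a closed subspace of $T_x$,
so it contains $\xi$.
\end{proof}

\subsection{Return method}
We now concatenate flows of the toy problem into a loop, linearize \eqref{kirch}
along it, and come back to the nonlinear system by a fixed point argument.

\subsubsection{A loop that flushes the fluid}

\begin{lemma}\label{loop}
Let $D_0\subset\ov D\setminus\Gamma$ be compact. There exist a smooth field
$\ov V(s,x)$ on $[0,1]\times\ov D$, tangent to $\partial D$, and a smooth map
$\ov g$ from $[0,1]$ to a finite-dimensional subspace of $\Gs$, both vanishing
near $s=0$ and $s=1$, with the following properties.
\begin{enumerate}
\item[(i)] $\ov V=\Ns_{t_1}\ov g$ in $F$, $\Cs\ov V=0$ and $\Bs(\ov V,\ov V)=0$.
\item[(ii)] $\ov V=H_*$ in $F$ for $s$ in some nonempty open interval $\Js_*$.
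\item[(iii)] The flow $\ov\Phi_s$ of $\ov V$ satisfies $\ov\Phi_1=Id$.
\item[(iv)] There are finitely many $\chi_i\in C^\infty(\ov D)$ with
$\sum\chi_i=1$ on $D_0$, and compact intervals $\Js_i\subset(0,1)$ of positive
length, such that $\ov\Phi_s(\supp\chi_i)\cap\ov F=\emptyset$ for $s\in\Js_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend each $H\in\Zs$ to a smooth field on $\ov D$ vanishing near $\Gamma'$.
The finite compositions of the flows $e^{\tau H}$, with $\tau\in\R$ and
$H\in\Zs$, form a group. This group preserves $\hat F$ and each component of
$\partial\hat F\setminus\Gamma$. By Lemma \ref{cone} (ii) and the inverse
function theorem, its orbits are open in each of these connected manifolds. It
therefore acts transitively on each of them, and each of them contains a point
outside $\ov F$. Hence every $x\in D_0$ is sent outside $\ov F$ by some element
of the group (the identity, if $x\notin\ov F$), and the same is true for a
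neighborhood of $x$. By compactness, we obtain functions $\chi_i$ with
$\sum\chi_i=1$ on $D_0$, and elements $\varphi_i$ of the group with
$\varphi_i(\supp\chi_i)\cap\ov F=\emptyset$.

A factor $e^{\tau H}$ is produced on any time interval by the field
$\lambda(s)H$, where $\lambda$ is smooth, is compactly supported in that
interval, and has integral $\tau$. On consecutive subintervals of $(0,1)$ we
produce $\varphi_1$, pause during $\Js_1$, and produce $\varphi_1^{-1}$. We do
the same for $\varphi_2$, and so on. On a last subinterval we use
$\lambda(s)H_*$, with $\int\lambda=0$ and $\lambda=1$ on $\Js_*$. At each time
the resulting field is a multiple of one element of $\Zs$, and (i)-(iv) follow.
\end{proof}

\subsubsection{Linearization along the loop}
The loop will be run on the short interval $[t_1-\eps,t_1]$. We write
\begin{equation}\label{scale}
t=t_1-\eps+\eps s,\qquad V(t)=\eps^{-1}\ov V(s)+Y(s),\qquad s\in[0,1].
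\end{equation}
By Lemma \ref{loop} (i), we have $I=\Cs V=\Cs Y$, and \eqref{kirch} becomes
\begin{equation}\label{fast}
\frac{dI}{ds}+2\Bs(\ov V,Y)=G[Y],\qquad
G[Y]:=-\As\ov V+\eps\big(\ff-\As Y-\Bs(Y,Y)\big).
\end{equation}
By Lemma \ref{cone} (i), there is a linear map $e_*:\R^\kappa\to\Gs$ with
\[
\Cs\Ns_{t_1}e_*=0,\qquad 2\Bs(H_*,\Ns_{t_1}e_*c)=c\quad\text{for }c\in\R^\kappa.
\]
These fluxes are not seen by the term with the time derivative. They act through
the bilinear term, and this makes the linear part of \eqref{fast} controllable.

\begin{lemma}\label{linear}
There are $\eps_0,C>0$ such that the following holds for $0<\eps\le\eps_0$. Let
$Z\in C([0,1];W^{2,r})$ be tangent to $\partial D$, let
$G\in C([0,1];\R^\kappa)$, and let $I_0,I_1\in\R^\kappa$. Then there are
$c\in C_c^\infty(\Js_*;\R^\kappa)$ and $I\in C^1([0,1];\R^\kappa)$ such that
\[
\frac{dI}{ds}+2\Bs\big(\ov V,\Vs_t(Z+\Ns_te_*c,I)\big)=G,\qquad I(0)=I_0,\quad
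I(1)=I_1 .
\]
They depend linearly on $(Z,G,I_0,I_1)$, and
\[
\|c\|_{C^1}+\|I\|_{C^1}\le C\big(\sup\|Z\|_2+\sup|G|+|I_0|+|I_1|\big).
\]
\end{lemma}

\begin{proof}
The equation reads
\[
\frac{dI}{ds}=A_\eps(s)I+B_\eps(s)c+G-2\Bs\big(\ov V,\Vs_t(Z,0)\big),
\]
where $A_\eps I=-2\Bs(\ov V,\Ns_te(t)I)$ and
$B_\eps c=-2\Bs(\ov V,\Vs_t(\Ns_te_*c,0))$. These matrices are smooth in
$(\eps,s)$ up to $\eps=0$, and $B_0=-Id$ on $\Js_*$. Let $\Xi_\eps(s,s')$ be the
fundamental matrix of $A_\eps$, and let $\vartheta\in C_c^\infty(\Js_*)$ have
integral $1$. We take $c(s)=\vartheta(s)\Xi_0(s,1)c_0$ with $c_0\in\R^\kappa$.
The contribution of $c$ to $I(1)$ is
\[
\Big(\int_0^1\vartheta(s)\,\Xi_\eps(1,s)B_\eps(s)\Xi_0(s,1)\,ds\Big)c_0 .
\]
The matrix in parentheses is $-Id$ for $\eps=0$, so it has a uniformly bounded
inverse for small $\eps$. The condition $I(1)=I_1$ then determines $c_0$.
\end{proof}

\subsubsection{Resetting the fluid}
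The next result says that the flux can be brought back to zero, and the state of
the fluid changed at will away from $\Gamma$, without any effect on the motion of
the bodies.

\begin{proposition}\label{reset}
Let $(\alpha^0,V^0)$ be a slow trajectory on $[t_0,t_1]$. Let $\alpha^1\in X_k$
be such that $\alpha^1-\alpha^0(t_1)$ is exact in $\Gamma_\delta$, and let
$\eta>0$. Then there is a trajectory $(\alpha,V)$ on $[t_0,t_1]$, equal to
$(\alpha^0,V^0)$ near $t_0$ and slow near $t_1$, such that
\[
w(t_1)=0,\qquad\alpha(t_1)=\alpha^1+z,\qquad\|z\|_2\le\eta,
\]
where $z\in W^{k,r}$ is divergence free, is tangent to $\Gamma$, and vanishes in
$D\setminus\Gamma_\delta$. If in addition $d\alpha^1=0$ near $\Gamma$, one can
take $z=0$.
\end{proposition}

\begin{proof}
We use the loop of Lemma \ref{loop} with
$D_0=\ov D\setminus(\Gamma\cup\Gamma_{\delta/3})$. Choose smooth functions
$\vartheta_i$ with $\vartheta_i(0)=0$, $\vartheta_i(1)=1$ and
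$\supp\vartheta_i'\subset\Js_i$. We keep $(\alpha^0,V^0)$ on $[t_0,t_1-\eps]$,
and we use the variables \eqref{scale} on the remaining interval. Let
$\alpha^\eps=\alpha^0(t_1-\eps)$.

\smallskip\noindent
\textbf{Step 1: A fixed point.}
Let $M\ge1$ and $\eps\le\eps_0$ satisfy $\eps M^2\le1$ and $\eps<t_1-t_0$.
Consider the closed convex set of the fields $Y\in C([0,1];W^{k-1,r})$ which are
tangent to $\partial D$ and satisfy $\sup_s\|Y\|_k\le M$. Given such a $Y$, let
$\Phi_s$ be the flow of $\ov V+\eps Y$, and let $\Ts_{s,s'}$ be the push-forward
by $\Phi_s\circ\Phi_{s'}^{-1}$. We define
\begin{align}
\beta&=\Ts_{1,0}\alpha^\eps,\notag\\
\alpha(s)&=\Ts_{s,0}\alpha^\eps+\sum_i\vartheta_i(s)\,
   \Ts_{s,1}\big(\chi_iS_\delta(\alpha^1-\beta)\big),\label{alpha}\\
Z(s)&=\Ps_t\alpha(s)+W_t+\eps^{-1}(\Ns_t-\Ns_{t_1})\ov g(s).\notag
\end{align}
We apply Lemma \ref{linear} with this $Z$, with $G=G[Y]$, and with
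$I_0=\Cs V^0(t_1-\eps)$ and $I_1=\Cs Z(1)$. Then we set
\[
Y^\sharp=\Vs_t(Z+\Ns_te_*c,I).
\]

In the following estimates the constants depend neither on $\eps$ nor on $M$.
Since $\eps M\le1$, we have $\|\ov V+\eps Y\|_k\le C$. Lemmas \ref{transport} and
\ref{split} give $|\alpha(s)|_k\le C$. As $|t-t_1|\le\eps$, it follows that
$\|Z\|_k\le C$. Since $\eps M^2\le1$, we also have $|G[Y]|\le C$. Hence
$\sup_s\|Y^\sharp\|_k\le C_0$, and we fix $M=\max(C_0,1)$.

By \eqref{prod}, $\alpha$ is uniformly Lipschitz in $s$ with values in $X_{k-1}$,
and so is $Y^\sharp$ with values in $W^{k-1,r}$. The map $Y\mapsto Y^\sharp$ thus
has a relatively compact range. It is continuous, by the estimate on differences
used for Proposition \ref{local}, applied first to $\Ts_{s,0}\alpha^\eps$ and
then to the other terms in \eqref{alpha}. For every small $\eps$, Schauder's
theorem gives a fixed point $Y=Y^\sharp$.

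\smallskip\noindent
\textbf{Step 2: The fixed point is a trajectory.}
Let $V$ be given by \eqref{scale}. Since $\ov V=\Ns_{t_1}\ov g$ in $F$, formula
\eqref{dec} holds with
\[
g=\eps^{-1}\ov g+e_*c+e(t)\big(I-\Cs Z-\Cs\Ns_te_*c\big).
\]
We have $\Cs Y=I$, and \eqref{fast} holds, whence \eqref{kirch}. Next,
\[
\partial_t\alpha+L_V\alpha=\eps^{-1}\sum_i\vartheta_i'(s)\,
\Ts_{s,1}\big(\chi_iS_\delta(\alpha^1-\beta)\big).
\]
The $i$th term vanishes unless $s\in\Js_i$, and it is supported in
$\Phi_s\Phi_1^{-1}(\supp\chi_i)$. By Gronwall's lemma and Lemma \ref{loop} (iii),
$\Phi_s\Phi_1^{-1}=\ov\Phi_s+O(\eps)$ uniformly. For small $\eps$, Lemma
\ref{loop} (iv) shows that all these terms vanish in $F$.

Each transported form in \eqref{alpha} solves the homogeneous transport equation,
and $V$ is an affine function of $(\alpha,I)$ depending smoothly on time. So
\eqref{reg} follows by induction, as in Remark \ref{glue}. Near $s=0$ and $s=1$
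the functions $\ov V$, $\ov g$, $c$ and $\vartheta_i'$ vanish, and the trajectory
is slow. Its initial values are $(\alpha^\eps,I_0)$, so it can be glued to
$(\alpha^0,V^0)$. The condition $I(1)=\Cs Z(1)$ means that $w(t_1)=0$.

\smallskip\noindent
\textbf{Step 3: The final state.}
The form $S_\delta(\alpha^1-\beta)$ is supported in $D_0$, where $\sum\chi_i=1$.
By Lemma \ref{split}, the value of \eqref{alpha} at $s=1$ is
\[
\beta+S_\delta(\alpha^1-\beta)=\alpha^1+z,\qquad
z=R_\delta(\beta-\alpha^1)=R_\delta\big(\beta-\alpha^0(t_1)\big).
\]
The difference $\gamma(s)=\Ts_{s,0}\alpha^\eps-(\ov\Phi_s)_*\alpha^\eps$ solves
\[
\partial_s\gamma+L_{\ov V}\gamma=-\eps L_Y\Ts_{s,0}\alpha^\eps,\qquad\gamma(0)=0 .
\]
Since $\ov\Phi_1=Id$, we infer from \eqref{prod} and \eqref{tame} that
$|\beta-\alpha^\eps|_2\le C\eps$. Moreover
$|\alpha^\eps-\alpha^0(t_1)|_2\le C\eps$ by \eqref{reg}. Thus
$\|z\|_2\le C\eps\le\eta$ for small $\eps$.

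Assume finally that $d\alpha^1=0$ near $\Gamma$. Then $d\alpha^0(t_1)=0$ near
$\Gamma$ as well. The form $d\alpha^0$ is transported by a bi-Lipschitz flow
which preserves $\Gamma$. Decreasing $\delta$ at the beginning of the proof, we
may therefore assume that $d\alpha^0(t)=0$ in $\Gamma_{2\delta}$ for all
$t\in[t_0,t_1]$. For small $\eps$ we have
$\Phi_1^{-1}(\Gamma_\delta)\subset\Gamma_{2\delta}$, so $\beta$ is closed in
$\Gamma_\delta$. Furthermore, $\beta$ is the push-forward of $\alpha^0(t_1)$ by a
diffeomorphism whose restriction to $\Gamma$ is isotopic to the identity. The two
closed forms thus have the same integral on every loop of $\Gamma$. As
$\Gamma_\delta$ is a collar, $\beta-\alpha^0(t_1)$ is exact in $\Gamma_\delta$,
and $z=0$.
\end{proof}

\subsection{Tracking on the whole time interval}
Proposition \ref{reset} cannot change the vorticity on $\Gamma$ by more than a
small amount. To keep this vorticity bounded, we shall stay close to a smooth
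reference flow which solves the vorticity equation at the points of $\Gamma$. Let
$\iota:\Gamma\to\ov D$ be the inclusion. Let $\Ys$ be the space of the smooth
$1$-forms $\beta$ on $\ov D$ such that $\iota^*\beta$ is exact and $d\beta$
vanishes at every point of $\Gamma$. The following result is proved in the
Appendix. It rests on the global regularity of two-dimensional Euler flows.

\begin{proposition}\label{ref}
\begin{enumerate}
\item[(i)] Every element of $\Ys$ is a limit in $X_2$ of smooth forms vanishing
near $\Gamma$.
\item[(ii)] There is a $1$-form $\tilde\alpha$, smooth on $[0,T]\times\ov D$,
such that, with $U=\Ps_t\tilde\alpha+W_t$,
\[
\tilde\alpha(0)-\alpha_0\in\Ys,\qquad
\tilde f(t):=\partial_t\tilde\alpha+L_U\tilde\alpha\in\Ys\quad
\text{for all }t\in[0,T].
\]
\end{enumerate}
\end{proposition}

The pair $(\tilde\alpha,U)$ need not satisfy Newton's laws, nor the Euler
equations in $F$. Both defects will be compensated by frequent resets. We can now
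state and prove the main result.

\begin{theorem}\label{main}
Let $n\in\{2,3\}$, $N\ge0$, $T>0$, and let $\Sigma$ be any nonempty open subset
of $\partial\Omega$. Consider an admissible motion of the bodies on $[0,T]$, and
fields $u_0$ and $u_T$ which are compatible at times $0$ and $T$, respectively.
Let $\ell\ge1$ be an integer, let $1\le r<\infty$, and let $\delta,\eta>0$.

Then \eqref{e1}-\eqref{e6} has a solution $(u,p)$, of class $C^\ell$ on
$\{(t,x);\ 0\le t\le T,\ x\in\ov{F(t)}\}$, in which the bodies perform exactly
the given motion, and which satisfies $u(0)=u_0$ and
\begin{equation}\label{approx}
u(T,x)=u_T(x)\ \text{ if }\dist(x,\Gamma(T))\ge\delta,\qquad
\|u(T)-u_T\|_{L^r(F(T))}\le\eta .
\end{equation}
Assume in addition that
\begin{gather}
\curl u_0=0\ \text{ near }\Gamma,\qquad\curl u_T=0\ \text{ near }\Gamma(T),
\label{K1}\\
\oint_\gamma u_0\cdot dx=\oint_{\Psi_T(\gamma)}u_T\cdot dx\quad
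\text{for every loop }\gamma\subset\Gamma.\label{K2}
\end{gather}
Then the solution can be chosen so that $u(T)=u_T$ in the whole of $F(T)$.
\end{theorem}

\begin{proof}
We may assume that $r>3$ and that $\delta$ is small, and we take $k=\ell+4$. Let
$\tilde\alpha,U,\tilde f$ be given by Proposition \ref{ref}.

\smallskip\noindent
\textbf{Step 1: Reaching the reference flow.}
Let $\eta_0>0$. Consider a slow trajectory $(\alpha^0,V^0)$ with
$\alpha^0(0)=\alpha_0$ and $w(0)=0$, so that $u(0)=u_0$. Choose $t_0\in(0,T)$ in
its interval of existence such that
\[
|\alpha^0(t_0)-\alpha_0|_2+|\tilde\alpha(t_0)-\tilde\alpha(0)|_2\le\eta_0 .
\]
By Proposition \ref{ref}, there is a smooth form $\beta$, vanishing near
$\Gamma$, with $|\beta-\tilde\alpha(0)+\alpha_0|_2\le\eta_0$. We apply
Proposition \ref{reset} on $[0,t_0]$ with $\alpha^1=\alpha^0(t_0)+\beta$. This
gives a trajectory issued from $u_0$, slow near $t_0$, with
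\[
w(t_0)=0,\qquad|\alpha(t_0)-\tilde\alpha(t_0)|_2\le3\eta_0 .
\]

\smallskip\noindent
\textbf{Step 2: Following the reference flow.}
Let $m$ be a large integer, $\tau=(T-t_0)/m$ and $t_i=t_0+i\tau$. In this step
the constants $C$ do not depend on $i$, $m$ or $\eta_0$. Assume that the
trajectory has been constructed on $[0,t_i]$ for some $i<m$, that it is slow near
$t_i$, and that
\[
w(t_i)=0,\qquad d_i:=|\alpha(t_i)-\tilde\alpha(t_i)|_2\le\tfrac12 .
\]
We continue it as a slow trajectory, and for $t_i\le t\le t_{i+1}$ we set
\[
\beta(t)=\alpha(t)-\tilde\alpha(t)+(t-t_i)\tilde f(t_i).
\]
As long as $|\beta|_2\le1$ and $|w|\le1$, we have $|\alpha|_2+\|V\|_2\le C$. Then
$|I'|\le C$ by \eqref{slow}, and $|\partial_t\alpha|_1\le C$ by \eqref{prod}.
Differentiating \eqref{w}, we get $|w'|\le C$. Therefore
\begin{equation}\label{wsmall}
|w|\le C\tau,\qquad
\|V-U\|_2=\|\Ps_t(\alpha-\tilde\alpha)+\Ns_te(t)w\|_2\le C(|\beta|_2+\tau).
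\end{equation}
On the other hand,
\[
\partial_t\beta+L_V\beta=\tilde f(t_i)-\tilde f(t)-L_{V-U}\tilde\alpha
+(t-t_i)L_V\tilde f(t_i).
\]
The forms $\tilde\alpha$ and $\tilde f$ are smooth. By \eqref{prod} and
\eqref{wsmall}, the norm in $X_2$ of the right-hand side is at most
$C(|\beta|_2+\tau)$. Estimate \eqref{tame} with $j=2$ and Gronwall's lemma give
\begin{equation}\label{step}
|\beta(t)|_2\le e^{C\tau}(d_i+C\tau^2).
\end{equation}
For small $\tau$, \eqref{wsmall} and \eqref{step} show that $|w|$ and $|\beta|_2$
stay below $3/4$. By Proposition \ref{local}, the slow trajectory exists on all
of $[t_i,t_{i+1}]$, and \eqref{step} holds there.

If $i+1<m$, we choose a smooth form $\beta_i$, vanishing near $\Gamma$, with
$|\beta_i-\tau\tilde f(t_i)|_2\le\tau^2$. We apply Proposition \ref{reset} on
$[t_i,t_{i+1}]$ with $\alpha^1=\alpha(t_{i+1})+\beta_i$ and with tolerance
$\tau^2$. Since
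$\alpha^1-\tilde\alpha(t_{i+1})=\beta(t_{i+1})+\beta_i-\tau\tilde f(t_i)$, the
modified trajectory satisfies
\[
w(t_{i+1})=0,\qquad d_{i+1}\le e^{C\tau}(d_i+C\tau^2).
\]
The duration of this reset depends on $|\alpha|_k$ and on $\beta_i$, but the
constant $C$ does not. By induction, $d_i\le e^{CT}(3\eta_0+CT\tau)$. We fix
$\eta_0$, and then $m$, so that this bound is at most $1/2$. The construction
then goes through, and it provides a trajectory on $[0,T]$, issued from $u_0$,
which is slow on $[t_{m-1},T]$. From now on $(\alpha^0,V^0)$ denotes this
trajectory.

\smallskip\noindent
\textbf{Step 3: Proof of \eqref{approx}.}
Let $\beta=P(\alpha^0(T)-\alpha_T)\in W^{k,r}$. Let $\chi$ be a smooth function
with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$, and let
$z_1=R_\delta(\chi\beta)$. If the support of $\chi$ is thin enough, then
$\|z_1\|_{L^r}\le\eta/2$ by Lemma \ref{split} (ii). By Lemma \ref{split} (iii),
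$z_1-\beta$ is exact near $\Gamma$. Hence, for $\alpha^1=\alpha_T+z_1$, the form
$\alpha^1-\alpha^0(T)$ is exact in $\Gamma_{\delta'}$ for some
$\delta'\le\delta$. Proposition \ref{reset} on $[t_{m-1},T]$ gives a trajectory
with $w(T)=0$ and $\alpha(T)=\alpha_T+z_1+z$, where $\|z\|_{L^r}\le\eta/2$. By
\eqref{Pz},
\[
u(T)=u_T+(\Psi_T)_*(z_1+z).
\]
As $z_1+z$ vanishes outside $\Gamma_\delta$, and $\Psi_T$ is rigid on each
component of $\Gamma_\delta$, this proves \eqref{approx}.

\smallskip\noindent
\textbf{Step 4: Exact controllability.}
Assume \eqref{K1}-\eqref{K2}. The flow of $V^0$ on $[0,T]$ is bi-Lipschitz and
preserves $\Gamma$. Thus the particles which are close enough to $\Gamma$ at time
$T$ have always stayed in $F$, and they started in the region where
$\curl u_0=0$. Since $\partial_t\alpha^0+L_{V^0}\alpha^0$ is exact in $F$, it
follows that $d\alpha^0(T)=0$ near $\Gamma$, and that $\alpha^0(T)$ and
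$\alpha_0$ have the same integral on every loop of $\Gamma$. By
\eqref{K1}-\eqref{K2}, the form $\alpha_T$ has these two properties too. So
$\alpha_T-\alpha^0(T)$ is exact near $\Gamma$. The last assertion of Proposition
\ref{reset}, applied on $[t_{m-1},T]$ with $\alpha^1=\alpha_T$, gives
$\alpha(T)=\alpha_T$ and $w(T)=0$. This means that $u(T)=u_T$.
\end{proof}

We mention two consequences. The first one concerns the bodies alone.

\begin{corollary}
Assume that no body is a solid of revolution. Let $T>0$. Consider two positions
of the bodies in the same connected component of the set of contact-free
configurations in $\Omega$, with arbitrary linear and angular velocities. For any
compatible $u_0$, there is a classical solution of \eqref{e1}-\eqref{e6} issued
from $u_0$ which takes the bodies from the first state to the second one in time
$T$.
\end{corollary}

\begin{proof}
The set of contact-free configurations is open, so the two states are joined by a
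smooth contact-free motion on $[0,T]$. Condition \eqref{adm} is void. We apply
Theorem \ref{main}, taking for $u_T$ any compatible potential flow.
\end{proof}

The second one is the case $N=0$. It extends to dimension three the approximate
controllability theorem of \cite{Coron}.

\begin{corollary}
In a smooth bounded connected domain of $\R^3$, the Euler equations are
approximately controllable in $L^r$, $r<\infty$, between smooth compatible
states, in any time and from any nonempty open part $\Sigma$ of the boundary. The
target can be reached exactly outside any neighborhood of the boundary components
which do not meet $\Sigma$.
\end{corollary}

\begin{remark}
The controls in Theorem \ref{main} are open-loop, they depend on $\ell$, and they
act on the entering vorticity. For $n=2$, the tracking result of \cite{GKS2} has
features that we do not recover: it is given by a feedback law, with zero
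entering vorticity, and it allows vorticities that are merely bounded. The main
new point for $n=2$ is the control of the fluid.
\end{remark}

\section{Examples}
In the first three examples, $n=3$ and $\partial\Omega$ is connected, so that
$\Gamma$ is the union of the boundaries of the bodies.

\subsection{Ellipsoids}
Let each body be an ellipsoid with three distinct axes. Then every smooth
contact-free motion is admissible. The surfaces are simply connected, so
\eqref{K2} follows from \eqref{K1} by Stokes' formula. The bodies can therefore
be given any such motion, while the fluid is driven exactly between any two
compatible states whose vorticities vanish near the bodies. For instance,
starting from rest, one can rearrange the bodies and leave the whole system
exactly at rest.

\subsection{Solids of revolution}
For a homogeneous ball, the span in \eqref{adm} is $\R^3\times\{0\}$. A
contact-free motion is admissible if and only if $\omega_j$ is constant, and the
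path of the center is arbitrary. For any other solid of revolution with an
axisymmetric density, \eqref{adm} says that the torque about the axis vanishes.
This means that the component of the angular velocity along the axis is constant,
which is the obstruction observed in \cite[Section 4.1]{LR1}. Theorem \ref{main}
shows that, for remote control, it is the only one.

\subsection{A ring}
Let $\Ss_1$ be a solid torus, and let $\gamma\subset\partial\Ss_1$ be a loop
which bounds a disk in the fluid. Take $u_0$ irrotational near $\Ss_1$, with a
nonzero circulation along $\gamma$, for example the flow of a vortex ring linked
with the body. By the theorems of Kelvin and Stokes, no control can make the
fluid irrotational. One cannot, therefore, join two such states by passing
through a potential flow, as is done in \cite{Coron,Glass}. Theorem \ref{main}
still gives exact controllability under \eqref{K1}-\eqref{K2}.

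\subsection{Sharpness of the conclusions}
Assume that $\Gamma\ne\emptyset$ and that $u_0$ is a gradient. By Kelvin's
theorem, $u(T)$ has zero circulation along every loop $\gamma\subset\Gamma(T)$.
Hence
\[
\|u(T)-u_T\|_{L^\infty}\ge\frac1{\operatorname{length}(\gamma)}
\Big|\oint_\gamma u_T\cdot dx\Big|
\]
for every classical solution. The tangential trace of a compatible field is
arbitrary (see \eqref{z} below). So the value $r=\infty$ cannot be allowed in
\eqref{approx}, and exact controllability fails in general.

If $\curl u_0=0$ near $\Gamma$, the argument of Step 4 shows that
\eqref{K1}-\eqref{K2} are also necessary for $u(T)=u_T$. For such initial data,
Theorem \ref{main} describes exactly the set of the smooth reachable states.

\section{Appendix}

\subsection{Proof of Lemma \ref{transport}}
The $2$-form $\zeta=d\alpha$ solves
$\partial_t\zeta+(V\cdot\nabla)\zeta+\nabla V\ast\zeta=df$, where $\ast$ stands
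for a bilinear expression with constant coefficients. We perform the usual $L^r$
estimate on the derivatives of $\zeta$ of order at most $j-1$. There is no
boundary term, because $V$ is tangent to $\partial D$. The commutators and the
term of order zero are sums of products
$\partial^{a_1}(\nabla V)\,\partial^{a_2}\zeta$ with $|a_1|+|a_2|\le j-1$. By the
Gagliardo--Nirenberg--Moser inequality, their norms in $L^r$ are at most
\[
C\big(\|\nabla V\|_{L^\infty}\|\zeta\|_{j-1}
+\|\nabla V\|_{j-1}\|\zeta\|_{L^\infty}\big).
\]
Since $W^{1,r}\subset L^\infty$, this gives the part of \eqref{tame} concerning
$\|d\alpha\|_{j-1}$.

The push-forward by the flow between the times $t'$ and $t$ preserves exact
forms, and its norm in $L^2$ is at most
$\exp(C\int_{t'}^t\|\nabla V\|_{L^\infty})$. The same bound therefore holds for
the quotient norm $\inf_\varphi\|\alpha-d\varphi\|_{L^2}$. Together with
Duhamel's formula on short intervals, this gives the other part of \eqref{tame}.
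\qed

\subsection{Proof of Lemma \ref{split}}
We use two classical facts about a smooth bounded domain (see
\cite[Chapter III]{Galdi} and \cite{Schwarz}). The Leray projector is bounded in
$W^{j,r}$ for all $j\ge0$. The divergence has a linear right inverse,
Bogovskii's operator, which maps the functions of $W_0^{j,r}$ with zero mean
boundedly into $W_0^{j+1,r}$ for all $j\ge0$.

Let $P_\delta$ be the Leray projector of $\Gamma_\delta$, and let $\mathrm{Bog}$
be Bogovskii's operator on the components of the shell
$\{\delta/2<\rho<\delta\}$. Let $\chi=\chi(\rho)$ be smooth, equal to $1$ for
$\rho\le2\delta/3$ and to $0$ for $\rho\ge5\delta/6$. The function
$\nabla\chi\cdot P_\delta\beta=\dv(\chi P_\delta\beta)$ is compactly supported in
the shell. It has zero mean on each component, because $P_\delta\beta$ is tangent
to $\Gamma$. We set
\[
R_\delta\beta=\chi P_\delta\beta-\mathrm{Bog}(\nabla\chi\cdot P_\delta\beta),
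\]
both terms being extended by zero. Since $P_\delta$ vanishes on exact forms,
$R_\delta$ is well defined on $X_j$. It is bounded, and (i) and (ii) hold.

In $\Gamma_{\delta/2}$ we have
$P\beta-R_\delta\beta=P\beta-P_\delta P\beta=d\varphi$, where $\varphi$ is
normalized to have zero mean on each component. By Poincar\'e's inequality, the
norm of $\varphi$ in $W^{j+1,r}(\Gamma_{\delta/2})$ is at most $C|\beta|_j$. The
operator
\[
S_\delta\beta=P\beta-R_\delta\beta-d\big(\chi(2\rho)\varphi\big)
\]
has the required properties.\qed

\subsection{Proof of Proposition \ref{ref}}
We use normal coordinates $(y,\rho)\in\Gamma\times[0,\delta)$. The Euclidean
metric is $\mathsf g_\rho+d\rho^2$, where $\mathsf g_\rho$ is a metric on
$\Gamma$. The volume element is $\mu\,d\sigma\,d\rho$, with $\mu(y,0)=1$. A field
is written $U=U^\tau+U^\rho\partial_\rho$, where $U^\tau(\cdot,\rho)$ is a vector
field on $\Gamma$, and
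\begin{equation}\label{div}
\dv U=\mu^{-1}\big(\dv_\Gamma(\mu U^\tau)+\partial_\rho(\mu U^\rho)\big).
\end{equation}
A $2$-form $\zeta$ vanishes at the points of $\Gamma$ if and only if
$\iota^*\zeta=0$ and $\iota^*i_{\partial_\rho}\zeta=0$. We keep the cutoff
function $\chi$ of the previous proof.

\smallskip\noindent
\textbf{Step 1: Proof of (i).}
Let $\beta\in\Ys$, with $\iota^*\beta=d\varphi_0$. Set
\[
\varphi(y,\rho)=\varphi_0(y)+\int_0^\rho\beta(\partial_\rho)(y,\rho')\,d\rho',
\qquad\hat\beta=\beta-d(\chi\varphi).
\]
Near $\Gamma$, the form $\hat\beta$ has no $d\rho$ component. It vanishes for
$\rho=0$, and so does $\partial_\rho\hat\beta=i_{\partial_\rho}d\beta$. Thus
$\hat\beta=O(\rho^2)$. The derivatives of order at most two of
$\chi(\rho/\eps)\hat\beta$ are then bounded uniformly in $\eps\in(0,1)$, and they
are supported in a set of measure $O(\eps)$. Hence
$(1-\chi(\rho/\eps))\hat\beta$ tends to $\beta$ in $X_2$ as $\eps\to0$.

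\smallskip\noindent
\textbf{Step 2: The velocity on $\Gamma$.}
The field $u_0-b(0)$ is tangent to $\Gamma$. Let $v_0$ be the divergence-free
field on $\Gamma$ which differs from its trace by a surface gradient. We claim
that the problem
\begin{equation}\label{surf}
\partial_tv+\nabla_vv+\Pi(2Av+a)+\nabla_\Gamma\tilde q=0,\qquad\dv_\Gamma v=0,
\qquad v(0)=v_0,
\end{equation}
has a smooth solution on $[0,T]\times\Gamma$. Note that, by \eqref{lie} and
\eqref{frame} applied to any extension of $v$, the first equation means that
\begin{equation}\label{surf2}
(\partial_t+L_v)(v+\Pi b)^\flat\ \text{ is exact on }\Gamma .
\end{equation}

If $n=2$, then on each closed curve of $\Gamma$ the field $v$ is a multiple
$c(t)$ of the unit tangent vector. The equation says that $-c'$ is the mean of
the tangential component of $a$, and the claim is clear.

If $n=3$, then \eqref{surf} is the Euler equation on a closed surface, with a
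Coriolis term and a smooth force. These terms are of order zero, and the
classical theory (see \cite[Chapter 17, Section 2]{Taylor}) applies as follows.
The energy method gives a local smooth solution, which can be continued as long
as its Sobolev norms are bounded, and which satisfies
\[
\frac{d}{dt}\|v\|_{H^j}\le C_j(1+\|v\|_{C^1})(1+\|v\|_{H^j}),\qquad j\ge3 .
\]
The norm $\|v\|_{L^2}$ is bounded, because $Av\cdot v=0$. By \eqref{surf2}, the
scalar $\curl_\Gamma(v+\Pi b)$ is constant along the area-preserving flow of $v$,
so $\|\curl_\Gamma v\|_{L^\infty}$ is bounded too. The logarithmic inequality
\[
\|v\|_{C^1}\le C\big(1+\|v\|_{L^2}+\|\curl_\Gamma v\|_{L^\infty}\big)
\log\big(2+\|v\|_{H^3}\big)
\]
and Gronwall's lemma then bound $\|v\|_{H^3}$, and next all the Sobolev norms, on
$[0,T]$. The claim is proved.

\smallskip\noindent
\textbf{Step 3: The normal derivative of the velocity.}
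Let $U$ be any smooth time-dependent field near $\Gamma$ which is divergence free
and has trace $v$. Let $v_1=\partial_\rho U^\tau|_{\rho=0}$. By \eqref{div}, we
have $\partial_\rho U^\rho=-\dv_\Gamma v=0$ on $\Gamma$. Therefore
$[\partial_\rho,U]=v_1$ on $\Gamma$. Set
\[
\zeta=d(U+b)^\flat,\qquad\zeta_0=\iota^*\zeta=d(v+\Pi b)^\flat,\qquad
\zeta_1=\iota^*i_{\partial_\rho}\zeta .
\]
Since $U^\flat=\mathsf g_\rho(U^\tau,\cdot)+U^\rho d\rho$ and $U^\rho=0$ on
$\Gamma$, we find
\begin{equation}\label{zeta1}
\zeta_1=v_1^\flat+\varpi,\qquad
\varpi:=(\partial_\rho\mathsf g_\rho)|_{\rho=0}(v,\cdot)
+\iota^*i_{\partial_\rho}db^\flat .
\end{equation}
The forms $\zeta_0$ and $\varpi$ are determined by $v$. The identity
$i_{\partial_\rho}L_U=L_Ui_{\partial_\rho}+i_{[\partial_\rho,U]}$ gives
\begin{equation}\label{normal}
\iota^*i_{\partial_\rho}(\partial_t+L_U)\zeta
=(\partial_t+L_v)(v_1^\flat+\varpi)+i_{v_1}\zeta_0 .
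\end{equation}
The vanishing of the right-hand side is a \emph{linear} transport system for
$v_1$ on $\Gamma$, with smooth coefficients and a smooth source. We define $v_1$
as its smooth solution on $[0,T]\times\Gamma$ with the initial value given by
\begin{equation}\label{init}
v_1^\flat(0)+\varpi(0)=\iota^*i_{\partial_\rho}d\alpha_0 .
\end{equation}

\smallskip\noindent
\textbf{Step 4: Proof of (ii).}
For smooth time-dependent vector fields $\xi_1,\xi_2$ on $\Gamma$, let
\begin{equation}\label{z}
\xi=\chi(\rho)\Big(\rho\,\xi_1+\frac{\rho^2}2\xi_2\Big),\qquad
z=\mu^{-1}\big(\partial_\rho\xi-(\dv_\Gamma\xi)\,\partial_\rho\big).
\end{equation}
By \eqref{div}, $z$ is divergence free. It is tangent to $\Gamma$, and it
vanishes in $D\setminus\Gamma_\delta$. On $\Gamma$ we have $z^\tau=\xi_1$ and
$\partial_\rho z^\tau=\xi_2-(\partial_\rho\mu)\xi_1$, so these two traces can be
prescribed freely. The field $W_t$ is divergence free near $\Gamma$ and tangent
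to $\Gamma$. We choose $\xi_1$ and $\xi_2$ so that, on $\Gamma$,
\[
(W_t+z)^\tau=v,\qquad\partial_\rho(W_t+z)^\tau=v_1,
\]
and we set $\tilde\alpha=z^\flat$. By \eqref{Pz}, the field
$U=\Ps_t\tilde\alpha+W_t$ equals $z+W_t$ in $F$, and Step 3 applies to it. Near
$\Gamma$,
\[
(U+b)^\flat=\tilde\alpha+d(\theta^t\circ\Psi_t),
\qquad\text{so that}\quad d\tilde\alpha=\zeta .
\]
It follows from \eqref{surf2} that $\iota^*\tilde f$ is exact, and in particular
that $\iota^*d\tilde f=0$. It follows from \eqref{normal} that
$\iota^*i_{\partial_\rho}d\tilde f=0$. Hence $\tilde f(t)\in\Ys$. In the same
way, $\iota^*(\tilde\alpha(0)-\alpha_0)$ is exact by the choice of $v_0$, and
$\iota^*i_{\partial_\rho}d(\tilde\alpha(0)-\alpha_0)=0$ by \eqref{zeta1} and
\eqref{init}. Hence $\tilde\alpha(0)-\alpha_0\in\Ys$.\qed

\end{document}
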